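# Memoryless feedback is optimal up to a universal factor in linear-quadratic control of fractional-order systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Infinite-horizon linear-quadratic problems for a Caputo system of order $\alpha$ are studied. Their optimal feedbacks depend on the whole history of the motion. It is proved that this history can be discarded at a price that depends on $\alpha$ alone. For $\alpha\in(1/2,1)$, an explicit constant gain stabilizes the system and is optimal, from every initial state, up to an explicit dimension-free factor. The loss is below 10% for $\alpha\ge0.9$. For every $\alpha\in(0,1)$, a constant gain found from a linear matrix inequality solves the disturbance attenuation game up to a factor of at most $1+\sqrt2$. The exact worst-case gap of this inequality is the complete spectral constant of a sector. Analogous results are obtained for LQG and $H^\infty$ output feedback, with controllers of the same dimension as the plant.

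## 1. Introduction

For ordinary differential equations, the infinite-horizon linear-quadratic problems have economical solutions. The regulator problem and the associated differential game are solved by a constant gain. Their output feedback versions are solved by a controller of the same dimension as the plant.

For a Caputo fractional system this picture is lost, because the position of the system is its entire history. Causal optimal feedbacks on a finite horizon were found by Han, Lin and Yong [11] and by Gomoyunov [10]. In [10], the optimal strategy is a linear functional of the whole past motion, computed from a Fredholm integral equation. The time-invariant regulator has been treated by Wiener–Hopf factorization [22], and the single-loop $H^\infty$ problem by model matching [17].

In practice, the plant is commonly replaced by an ordinary system of much larger dimension; see the survey [15]. Regulators modelled on the classical theory were proposed in [12, 20], and sufficient linear matrix inequality (LMI) conditions for $H^\infty$ control in [6, 13]. We know of no result comparing a memoryless or plant-order design with the true optimum uniformly in the data.

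This paper asks how much the memory is worth, and shows that it is worth only a bounded factor. For $\alpha\in(1/2,1)$, put
$$
\nu_\alpha=\tan\frac{\pi(1-\alpha)}{2\alpha},\qquad \delta_\alpha=\frac{\nu_\alpha+1-\alpha}{\alpha}. \tag{1.1}
$$
The main result, Theorem 4.3, can be described as follows. Let $Kx_0$ be the value that the optimal control from the state $x_0$ takes at the initial time. Then the memoryless feedback $u(t)=Kx(t)$ is stabilizing, and its cost is at most $1+\delta_\alpha^2$ times the optimal cost. This factor does not depend on the dimensions, the matrices or the initial state. It is below $1.02$, $1.10$ and $1.59$ for $\alpha=0.95$, $0.9$ and $0.8$, respectively.

Theorem 5.1 gives a corresponding result for the linear-quadratic differential game, a problem whose study was proposed in [10]. Theorems 6.1 and 6.2 treat output feedback.

Four comments help to place these results.

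(i) Some loss is unavoidable. The worst-case relative loss of the best constant gain is of exact order $(1-\alpha)^2$ as $\alpha\to1$, and it tends to infinity as $\alpha\to1/2$. The choice of gain matters: the classical Riccati gain can be worse than the optimum by an arbitrarily large factor.

(ii) The main new tool is Lemma 4.5. It expresses the deviation $u-Kx$ along an arbitrary motion as a commutator with the Cauchy integral over the boundary of a sector. We estimate this commutator by the double-layer method developed for numerical ranges by Delyon, Crouzeix and Palencia [2, 3, 4]. The description of the optimal control by spectral factorization is standard [21, 22].

(iii) The matrix cone in Section 5 is that of [7], and sufficient conditions of the same type appear in [6, 13]. What is new is the converse with its exact constant. Its separation step follows Rantzer's proof of the Kalman–Yakubovich–Popov lemma [18].

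(iv) The coefficients are constant and the horizon is infinite. No claim is made for the time-varying finite-horizon problem of [10].

Sections 2 and 3 fix the notation and state the problem. Section 4 treats the regulator, Section 5 the game, and Section 6 output feedback. Section 7 concludes, and technical proofs are collected in Appendices A and B.

## 2. Notation

We write $|\cdot|$ for the Euclidean norm of a vector and the Frobenius norm of a matrix, $\|\cdot\|$ for the operator norm, and $(P;Q)$ for $P$ stacked above $Q$. The Hardy spaces $H^p$ refer to the half-plane $\operatorname{Re}s>0$; see [9]. The norm in $H^2$ is normalized so that the Laplace transform $x\mapsto\hat x$ is an isometry from $L^2(0,\infty)$.

For $\alpha\in(0,1)$, let
$$
\theta=\pi\alpha/2,\qquad \Sigma=\{\lambda\ne0:|\arg\lambda|<\theta\}.
$$
Throughout, $\lambda=s^\alpha$. This maps the half-plane conformally onto $\Sigma$. The boundary $\partial\Sigma$ is oriented with $\Sigma$ on its left, which corresponds to descending the imaginary axis.

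A matrix is *$\alpha$-stable* if it has no eigenvalue in $\overline\Sigma$. This is the stability condition for Caputo systems [14]. A pair $(A,B)$ is *$\alpha$-stabilizable* if $A+BK_0$ is $\alpha$-stable for some real $K_0$. A pair $(C,A)$ is *$\alpha$-detectable* if $(A^\top,C^\top)$ is $\alpha$-stabilizable.

We will use the classical integral
$$
\int_0^\infty\frac{\tau^\sigma\,d\tau}{1+2\tau\cos\varphi+\tau^2}=\frac{\pi\sin\sigma\varphi}{\sin\pi\sigma\,\sin\varphi},\qquad |\sigma|<1,\quad 0<\varphi<\pi. \tag{2.1}
$$

## 3. Fractional linear-quadratic regulator problem

Let $A\in\mathbb R^{n\times n}$, $B\in\mathbb R^{n\times m}$ and $C\in\mathbb R^{p\times n}$. Consider the system
$$
({}^CD^\alpha x)(t)=Ax(t)+Bu(t),\qquad x(0)=x_0. \tag{3.1}
$$
The motion generated by $u\in L^2(0,\infty)$ is the unique locally square integrable solution of
$$
x(t)=x_0+\frac1{\Gamma(\alpha)}\int_0^t\frac{Ax(\tau)+Bu(\tau)}{(t-\tau)^{1-\alpha}}\,d\tau .
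$$
Its Laplace transform exists for large $\operatorname{Re}s$ and satisfies
$$
(\lambda-A)\hat x-B\hat u=s^{\alpha-1}x_0. \tag{3.2}
$$

With $z=(Cx;u)$, the cost and the optimal result are
$$
J(x_0,u)=\int_0^\infty|z(t)|^2\,dt,\qquad \rho(x_0)=\inf_{u\in L^2}J(x_0,u).
$$
A cost $x^\top Qx+u^\top Ru$ with $Q\succeq0$ and $R\succ0$ reduces to this form. The infimum is over all controls, so no history-dependent strategy can do better than $\rho(x_0)$. We denote the cost of the feedback $u=Kx$ by $J_K(x_0)$.

We always assume:

**(A)** The pair $(A,B)$ is $\alpha$-stabilizable and the pair $(C,A)$ is $\alpha$-detectable.

**Remark 3.1.** If $\alpha\le1/2$ and $C$ is injective, then $\rho(x_0)=\infty$ for all $x_0\ne0$. Indeed, a finite cost would make the left side of (3.2) locally square integrable on the imaginary axis. Thus $\alpha\in(1/2,1)$ is the natural range for this problem.

## 4. Memoryless feedback for the regulator

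### 4.1. Motions in the frequency domain

Fix real $K_0$ and $L_*$ such that $A+BK_0$ and $A+L_*C$ are $\alpha$-stable, and put
$$
R_0=(\lambda-A-BK_0)^{-1},\quad N_0=R_0B,\quad M_0=I+K_0N_0,\quad V_0=(CN_0;M_0).
$$
If $\lambda\in\overline\Sigma$ and $(\lambda-A)X-BU=a$, then
$$
X=R_0\bigl(a+B(U-K_0X)\bigr)=(\lambda-A-L_*C)^{-1}(a+BU-L_*CX). \tag{4.1}
$$

**Proposition 4.1.** *Let $\alpha\in(0,1)$. There is an $m\times m$ function $\Delta$, holomorphic in $\Sigma$ and continuous and invertible on $\overline\Sigma\cup\{\infty\}$, such that*
$$
N=N_0\Delta^{-1},\qquad M=M_0\Delta^{-1},\qquad V=(CN;M)
$$
*have the following properties.*

*(a) $V^*V=I$ on $\partial\Sigma$, and $\|V\|\le1$ in $\Sigma$.*

*(b) With $V_\infty=(0;I)$ and $\widetilde V=V-V_\infty$, we have $\|\widetilde V(\lambda)\|\le c_\eta(1+|\lambda|)^{-\eta}$ on $\overline\Sigma$ for every $\eta<1$.*

*(c) For each $\lambda\in\overline\Sigma$, the columns of $(N;M)$ form a basis of $\ker[\lambda-A,\,-B]$.*

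See Appendix A for the proof. In the rest of this section, $\alpha\in(1/2,1)$.

For $j\in\{0,1\}$, put
$$
f_j(s)=s^{j(\alpha-1)},\qquad \beta_j=(-1)^j(1/\alpha-1).
$$
Let $\mathcal H_j$ consist of the functions $Z$, holomorphic in $\Sigma$, for which $f_j(s)Z(s^\alpha)\in H^2$. The resulting norm is
$$
\|Z\|_j^2=\frac1{2\pi\alpha}\int_{\partial\Sigma}|Z(\lambda)|^2|\lambda|^{\beta_j}\,|d\lambda|.
$$
Let $\mathcal L_j$ be the space of all measurable functions on $\partial\Sigma$ for which this norm is finite. The case $j=1$ describes initial states, and $j=0$ describes white noise. Both spaces $\mathcal H_j$ contain every holomorphic function bounded by $c/(1+|\lambda|)$.

A *response of class $j$ with initial vector $a\in\mathbb C^n$* is a function $Y=(X;U)\in\mathcal H_j$ satisfying
$$
(\lambda-A)X-BU=a.
$$
Its *output* is $Z=(CX;U)$. By the second formula in (4.1), it suffices to know this equation for large $\operatorname{Re}s$ and to know that $Z$ extends to an element of $\mathcal H_j$.

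By (3.2), the controls of finite cost therefore correspond to the responses of class 1 with initial vector $x_0$. The correspondence is
$$
\hat z(s)=s^{\alpha-1}Z(s^\alpha),\qquad J=\|Z\|_1^2.
$$
Allowing complex controls does not lower the cost when $x_0$ is real.

**Proposition 4.2.** *Among the responses of class $j$ with initial vector $a$, exactly one, denoted $Y^\circ$, minimizes $\|Z\|_j$. Its output satisfies $V^*Z^\circ\perp\mathcal H_j$ in $\mathcal L_j$. The responses are exactly the functions $Y=Y^\circ+(N;M)v$ with $v\in\mathcal H_j$, and*
$$
\|Z\|_j^2=\|Z^\circ\|_j^2+\|v\|_j^2. \tag{4.2}
$$

*Proof.* By the first formula in (4.1), the responses are $(I;K_0)R_0a+(N;M)v$ with $v\in\mathcal H_j$. Multiplication by $V$ is an isometry, so the projection theorem applies. ∎

### 4.2. The gain and the main result

Define
$$
K=\frac1{2\pi i\alpha}\int_{\partial\Sigma}\widetilde V(\mu)^*\,(C;K_0)R_0(\mu)\,d\mu. \tag{4.3}
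$$
The integral converges absolutely by Proposition 4.1(b).

**Theorem 4.3.** *Let $\alpha\in(1/2,1)$ and let (A) hold. For each $x_0\in\mathbb R^n$ there is a unique optimal control $u^\circ$. It is continuous, and $u^\circ(0)=Kx_0$. The matrix $K$ is real, $A+BK$ is $\alpha$-stable, and*
$$
\rho(x_0)\le J_K(x_0)\le(1+\delta_\alpha^2)\,\rho(x_0)\qquad\text{for all }x_0\in\mathbb R^n. \tag{4.4}
$$

Thus $K$ can be computed offline from one spectral factorization, or from $n$ open-loop problems. The proof occupies Sections 4.3 and 4.4.

### 4.3. A commutator identity

For $g\in\mathcal L_j$ and $\lambda\in\Sigma$, put
$$
\mathcal C[g](\lambda)=\frac1{2\pi i}\int_{\partial\Sigma}\frac{g(\mu)\,d\mu}{\mu-\lambda}.
$$
The integral converges because $|\beta_j|<1$. Define the holomorphic function
$$
\Lambda=\mathcal C[\widetilde V^*]+(1-\alpha)V_\infty^*.
$$

**Lemma 4.4.** *(a) Let $Z\in\mathcal H_j$. For $\lambda\in\Sigma$, the function*
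$$
Z_\lambda(\mu)=\frac{Z(\mu)-Z(\lambda)}{\lambda-\mu}
$$
*belongs to $\mathcal H_j$, and $\mathcal C[Z]=Z$. Moreover, $\int_{\partial\Sigma}\psi Z\,d\mu=0$ for every holomorphic $\psi$ with $\|\psi(\mu)\|\le c(1+|\mu|)^{-\eta}$, where $\eta>1/(2\alpha)$.*

*(b) $\|\Lambda(\lambda)\|\le1-\alpha$ for all $\lambda\in\Sigma$.*

*(c) If $g\in\mathcal L_j$ is orthogonal to $\mathcal H_j$, then $\mathcal C[g]$ has nontangential boundary values almost everywhere, and $\|\mathcal C[g]\|_j\le\nu_\alpha\|g\|_j$.*

The proof is in Appendix A. Part (b) is the form taken in a sector by the lemma on Cauchy transforms of conjugate functions in [3].

**Lemma 4.5.** *Every response $Y=(X;U)$ of class $j$ with initial vector $a$ satisfies*
$$
\frac1{2\pi i}\int_{\partial\Sigma}\widetilde V^*Z\,d\mu=\alpha Ka \tag{4.5}
$$
*and*
$$
\alpha\bigl(U(\lambda)-KX(\lambda)\bigr)=\mathcal C[V^*Z](\lambda)-\Lambda(\lambda)Z(\lambda),\qquad\lambda\in\Sigma. \tag{4.6}
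$$

*Proof.* For $Y=(I;K_0)R_0a$, equality (4.5) is the definition of $K$. Any other response with the same initial vector has an output differing from this one by $Vv$, with $v\in\mathcal H_j$. On $\partial\Sigma$,
$$
\widetilde V^*Vv=(V^*V-V_\infty^*V)v=(I-M)v.
$$
The function $I-M$ is holomorphic and decays as in Proposition 4.1(b). Since $1/(2\alpha)<1$, the integral of $(I-M)v$ vanishes by Lemma 4.4(a). This proves (4.5).

Now fix $\lambda\in\Sigma$. Subtracting the equations for $Y$ at $\mu$ and at $\lambda$ gives
$$
(\mu-A)\bigl(X(\mu)-X(\lambda)\bigr)-B\bigl(U(\mu)-U(\lambda)\bigr)=(\lambda-\mu)X(\lambda).
$$
Hence the divided difference $Y_\lambda$ is itself a response, with initial vector $X(\lambda)$.

Since $\mathcal C[V_\infty^*Z]=\mathcal C[U]=U$, the right side of (4.6) equals
$$
\mathcal C[\widetilde V^*Z](\lambda)-\mathcal C[\widetilde V^*](\lambda)Z(\lambda)+\alpha U(\lambda)
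=\alpha U(\lambda)-\frac1{2\pi i}\int_{\partial\Sigma}\widetilde V^*Z_\lambda\,d\mu .
$$
Applying (4.5) to $Y_\lambda$ gives (4.6). ∎

### 4.4. Proof of Theorem 4.3

We first record estimates valid for both classes. They are used again in Section 6. Put
$$
\Theta=M-KN,\qquad q_\alpha=(2-\alpha)/\alpha.
$$

**Proposition 4.6.** *The matrix $A+BK$ is $\alpha$-stable, and*
$$
|v|\le|\Theta(\lambda)v|\le q_\alpha|v|,\qquad\lambda\in\overline\Sigma,\quad v\in\mathbb C^m. \tag{4.7}
$$
*For $j\in\{0,1\}$ and every initial vector $a$,*
$$
\|U^\circ-KX^\circ\|_j\le\delta_\alpha\|Z^\circ\|_j, \tag{4.8}
$$
$$
\|(C;K)(\lambda-A-BK)^{-1}a\|_j^2\le(1+\delta_\alpha^2)\|Z^\circ\|_j^2. \tag{4.9}
$$

*Proof.* Apply (4.6) to the response $(N;M)v/(\lambda+1)$, where $v$ is a constant vector. Since $V^*V=I$ on $\partial\Sigma$, we obtain
$$
\alpha\Theta=I-\Lambda V.
$$
As $\|\Lambda V\|\le1-\alpha$, this gives (4.7) in $\Sigma$, and by continuity on $\overline\Sigma$.

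Suppose that $(A+BK)x=\lambda x$ with $\lambda\in\overline\Sigma$. By Proposition 4.1(c), $(x;Kx)=(N;M)(\lambda)v$ for some $v$. Then $\Theta(\lambda)v=0$, so $v=0$ and $x=0$. Thus $A+BK$ is $\alpha$-stable.

Next apply (4.6) to $Y^\circ$. The function $V^*Z^\circ$ is orthogonal to $\mathcal H_j$ and has norm at most $\|Z^\circ\|_j$. Lemma 4.4(b),(c) give
$$
\alpha\|U^\circ-KX^\circ\|_j\le(\nu_\alpha+1-\alpha)\|Z^\circ\|_j,
$$
which is (4.8).

Finally, $(I;K)(\lambda-A-BK)^{-1}a$ is a response. Write it as $Y^\circ+(N;M)v$. It satisfies $U-KX=0$, so
$$
\Theta v=-(U^\circ-KX^\circ).
$$
By (4.7) and (4.8), $\|v\|_j\le\delta_\alpha\|Z^\circ\|_j$. Now (4.2) gives (4.9). ∎

*Proof of Theorem 4.3.* Existence and uniqueness of $u^\circ$ follow from Proposition 4.2 with $j=1$. The control $u^\circ$ is real, by uniqueness and complex conjugation.

By Proposition 4.1(b), $\widetilde V(s^\alpha)\in H^2$. Let $h\in L^2(0,\infty)$ be its inverse Laplace transform. The orthogonality $\hat z^\circ\perp VH^2$ means that
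$$
u^\circ(t)=-\int_0^\infty h(\tau)^*z^\circ(t+\tau)\,d\tau\qquad\text{for a.e. }t>0.
$$
The right side is continuous on $[0,\infty)$. Plancherel's theorem, the substitution $\mu=s^\alpha$ and (4.5) give
$$
u^\circ(0)=-\frac1{2\pi}\int_{\mathbb R}\widetilde V\bigl((i\omega)^\alpha\bigr)^*\hat z^\circ(i\omega)\,d\omega
=\frac1{2\pi i\alpha}\int_{\partial\Sigma}\widetilde V^*Z^\circ\,d\mu=Kx_0.
$$
In particular, $K$ is real. Stability and (4.4) follow from Proposition 4.6, since the left side of (4.9) with $j=1$ and $a=x_0$ is $J_K(x_0)$. ∎

### 4.5. The unavoidable loss

Let $\mathfrak p(\alpha)$ be the infimum of the numbers $c$ such that every problem satisfying (A) has a constant gain whose cost is at most $c\rho(x_0)$ for all $x_0$.

**Proposition 4.7.** *For $\alpha\in(1/2,1)$,*
$$
\ell(\alpha):=2\alpha(2\alpha-1)^{1/\alpha-2}\,\frac{\cot(\pi\alpha/2)}{|\sin(\pi/\alpha)|}\le\mathfrak p(\alpha)\le1+\delta_\alpha^2.
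$$

*Proof.* The upper bound is Theorem 4.3. For the lower bound, take $n=m=1$, $A=B=x_0=1$ and $C=\varepsilon>0$.

The control $u=-2e^{-t}$ corresponds to $U=-2s^{1-\alpha}/(s+1)$ and $X=(1+U)/(\lambda-1)$. The pole at $s=1$ cancels, so $X\in\mathcal H_1$. Therefore $\rho(1)\le2+O(\varepsilon^2)$.

A feedback $u=-(1+k)x$ has finite cost only if $k>0$. In that case, by (2.1), its cost is at least
$$
(1+k)^2\Bigl\|\frac1{\lambda+k}\Bigr\|_1^2=(1+k)^2k^{-1/\alpha}\,\frac{\cot(\pi\alpha/2)}{\alpha|\sin(\pi/\alpha)|}.
$$
The minimum is attained at $k=1/(2\alpha-1)$ and equals $2\ell(\alpha)$. Let $\varepsilon\to0$. ∎

As $\alpha\to1$,
$$
\ell(\alpha)-1\sim(\pi^2/4-1)(1-\alpha)^2,\qquad \delta_\alpha^2\sim(1+\pi/2)^2(1-\alpha)^2.
$$
As $\alpha\to1/2$, we have $\ell(\alpha)\sim1/(2\pi(2\alpha-1))$. This proves the first two assertions in comment (i).

**Remark 4.8.** The classical Riccati gain admits no bound like (4.4). Take
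$$
A=\begin{pmatrix}c&1\\-1&c\end{pmatrix},\qquad 0<c<\cot\theta,\qquad B=I,\qquad C=\varepsilon I.
$$
Then $A$ is $\alpha$-stable, so $u=0$ gives $\rho(x_0)=O(\varepsilon^2)$. The classical gain is $-(c+\sqrt{c^2+\varepsilon^2})I$. For $x_0\ne0$, its cost has a positive limit as $\varepsilon\to0$.

## 5. Memoryless feedback for the differential game

Let $\alpha\in(0,1)$ be arbitrary, and consider
$$
{}^CD^\alpha x=Ax+Bu+Ew,\qquad x(0)=0,\qquad z=(Cx;u).
$$
The control minimizes and the disturbance maximizes $\|z\|_{L^2}^2-\gamma^2\|w\|_{L^2}^2$. Put
$$
\gamma_*=\sup_{\|w\|_{L^2}\le1}\ \inf_{u\in L^2}\|z\|_{L^2}.
$$
No strategy guarantees $\|z\|_{L^2}\le\gamma\|w\|_{L^2}$ with $\gamma<\gamma_*$, even if it is nonlinear or knows $w$ in advance.

### 5.1. Matrix inequality and spectral constant

Following [7], consider the open convex cone
$$
\mathcal S_n=\{W\in\mathbb R^{n\times n}:e^{i\theta}W+e^{-i\theta}W^\top\succ0\}.
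$$
Its elements satisfy $\operatorname{Re}(\lambda v^*Wv)>0$ for all nonzero $\lambda\in\overline\Sigma$ and $v\in\mathbb C^n$. They are invertible, and the cone is invariant under inversion and transposition.

Let $\gamma_L$ be the infimum of the numbers $\gamma>0$ for which the LMI
$$
W\in\mathcal S_n,\qquad
\mathcal M(W):=\begin{pmatrix}AW+W^\top A^\top-BB^\top+\gamma^{-2}EE^\top&W^\top C^\top\\ CW&-I\end{pmatrix}\prec0 \tag{5.1}
$$
is feasible.

Let $S$ be a square matrix whose numerical range $\{v^*Sv:|v|=1\}$ lies in $\Sigma$. For a bounded holomorphic matrix function $\Phi$ on $\Sigma$ and a matrix $\chi$ of compatible size, put
$$
\Phi[\chi]=\frac1{2\pi i}\oint\Phi(\lambda)\chi(\lambda-S)^{-1}d\lambda,
$$
where the contour surrounds the spectrum of $S$ inside $\Sigma$. Let $\kappa_\alpha$ be the least constant such that, in all dimensions,
$$
|\Phi[\chi]|\le\kappa_\alpha\sup_\Sigma\|\Phi\|\,|\chi|. \tag{5.2}
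$$

The map $\chi\mapsto\Phi[\chi]$ is the block matrix $\Phi(S^\top)$ acting on the stacked rows of $\chi$. So $\kappa_\alpha$ is the usual *complete spectral constant* of the sector. Crouzeix and Palencia [3] proved that the numerical range is a complete $(1+\sqrt2)$-spectral set, which gives $\kappa_\alpha\le1+\sqrt2$. The recent preprint [16] improves this to $\kappa_\alpha\le2$; our proofs do not depend on that improvement.

**Theorem 5.1.** *Let $\alpha\in(0,1)$ and let (A) hold.*

*(a) If $W$ solves (5.1), then the feedback $u=-B^\top W^{-1}x$ makes the closed loop $\alpha$-stable and guarantees $\|z\|_{L^2}\le\gamma\|w\|_{L^2}$.*

*(b) $\gamma_*\le\gamma_L\le\kappa_\alpha\gamma_*$.*

*(c) The supremum of $\gamma_L/\gamma_*$, over all data satisfying (A) with $\gamma_*>0$, equals $\kappa_\alpha$.*

### 5.2. Proof of Theorem 5.1

**(a)** Put $G=W^{-1}$. A Schur complement and a congruence give, for some $\varepsilon>0$,
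$$
G^\top A+A^\top G+C^\top C-G^\top BB^\top G+\gamma^{-2}G^\top EE^\top G\preceq-\varepsilon I.
$$
Suppose that $\lambda\in\overline\Sigma$, $u=-B^\top Gx$ and $\lambda x=Ax+Bu+Ew$. Completing the square in $w$ gives
$$
0\le2\operatorname{Re}(\lambda x^*G^\top x)\le-|Cx|^2-|u|^2+\gamma^2|w|^2-\varepsilon|x|^2.
$$
With $w=0$ this proves $\alpha$-stability. The gain bound then follows from Plancherel's theorem. In particular, $\gamma_*\le\gamma_L$.

**(b)** We use the following consequence of the commutant lifting theorem [8]. If $T,V\in H^\infty$ and $V^*V=I$ on the boundary, then
$$
\min_{Q\in H^\infty}\|T+VQ\|_{H^\infty}=\sup_{\|w\|_{H^2}\le1}\ \inf_{v\in H^2}\|Tw+Vv\|_{H^2}.
$$
For $T=(C;K_0)R_0E$, the right side is $\gamma_*$ by (4.1). Taking $(X;U)=(I;K_0)R_0E+(N;M)Q$ with the minimizing $Q$, we obtain bounded holomorphic matrix functions satisfying
$$
(\lambda-A)X-BU=E,\qquad\|(CX;U)\|\le\gamma_*\quad\text{in }\Sigma. \tag{5.3}
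$$

Suppose that (5.1) is infeasible for some $\gamma>\kappa_\alpha\gamma_*$. Separate zero from the open convex set $\{\mathcal M(W)+P:W\in\mathcal S_n,\ P\succ0\}$. This yields a nonzero positive semidefinite matrix $(\xi_1;\xi_2)(\xi_1;\xi_2)^\top$, with $\xi_1,\xi_2$ real, whose trace pairing with every $\mathcal M(W)$ is nonnegative.

Put $\zeta=A^\top\xi_1+C^\top\xi_2$. Scaling $W$ to infinity and to zero gives
$$
\operatorname{tr}(\zeta^\top W\xi_1)\ge0\quad(W\in\mathcal S_n),\qquad |B^\top\xi_1|^2+|\xi_2|^2\le\gamma^{-2}|E^\top\xi_1|^2. \tag{5.4}
$$
In particular, $\xi_1\ne0$. Multiply $\xi_1$ and $\xi_2$ on the right by a matrix whose columns are an orthonormal basis of the row space of $\xi_1$. This preserves (5.4), so we may assume that $\xi_1$ has full column rank.

Let $\varphi=\pi/2-\theta$ and $P=\xi_1\zeta^\top$. For each $v\in\mathbb C^n$, the entrywise real part of $e^{i\varphi}vv^*$ lies in the closure of $\mathcal S_n$. Using $v$ and $\bar v$ in (5.4), we get
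$$
\operatorname{Re}(e^{\pm i\varphi}v^*Pv)\ge0,\qquad\text{that is,}\qquad v^*Pv\in\overline\Sigma.
$$

If $v$ is real and $\xi_1^\top v=0$, then $P^\top v=0$. The positive semidefinite matrix $e^{i\varphi}P+e^{-i\varphi}P^\top$ has zero quadratic form at $v$, so it annihilates $v$. Hence $Pv=0$, and $\zeta^\top v=0$ because $\xi_1$ is injective.

It follows that $\zeta=\xi_1S$ for a real square matrix $S$. Since $P=\xi_1S^\top\xi_1^\top$ and $\xi_1^\top$ is surjective, the numerical range of $S$ lies in $\overline\Sigma$.

Transpose the equation in (5.3) and apply the operation $\Phi\mapsto\Phi[\xi_1]$ associated with $S+\varepsilon I$. Under this operation, multiplication by $\lambda$ replaces $\xi_1$ by $\xi_1(S+\varepsilon I)$. As $\xi_1S-A^\top\xi_1=C^\top\xi_2$, we obtain
$$
E^\top\xi_1=(CX)^\top[\xi_2]-U^\top[B^\top\xi_1]+\varepsilon X^\top[\xi_1].
$$
Apply (5.2) to the first two terms together and to the last term separately. Letting $\varepsilon\to0$ and using (5.4),
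$$
|E^\top\xi_1|\le\kappa_\alpha\gamma_*\bigl(|\xi_2|^2+|B^\top\xi_1|^2\bigr)^{1/2}\le\frac{\kappa_\alpha\gamma_*}{\gamma}|E^\top\xi_1|.
$$

Thus $E^\top\xi_1=0$. By (5.4), $\xi_2=0$ and $B^\top\xi_1=0$, so $(A+BK_0)^\top\xi_1=\xi_1S$. An eigenvector of $S$ now gives an eigenvalue of $A+BK_0$ in $\overline\Sigma$, a contradiction.

**(c)** Let $0<\kappa<\kappa_\alpha$. Choose $S$, $\Phi$ and $\chi$ with $\sup_\Sigma\|\Phi\|\le1$ and $|\Phi[\chi]|>\kappa|\chi|$.

We may assume that $S$ and $\chi$ are real and that $\Phi$ is real on the real axis. To arrange this, replace $S$ and $\Phi$ by the standard real forms of $S\oplus\bar S$ and $\Phi(\lambda)\oplus\overline{\Phi(\bar\lambda)}$. The resulting map $\chi\mapsto\Phi[\chi]$ is real and its norm has not decreased.

Take
$$
A=S^\top,\qquad E=\Phi[\chi]^\top,\qquad B=[\chi^\top,\ \varepsilon I],\qquad C=\varepsilon I.
$$
These data satisfy (A). The functions
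$$
U=-(\Phi^\top;0),\qquad X=(\lambda-A)^{-1}\bigl(E-\chi^\top\Phi(\lambda)^\top\bigr)
$$
satisfy $(\lambda-A)X-BU=E$. Also $X^\top(\lambda)=\Phi_\lambda[\chi]$, where $\Phi_\lambda$ is the divided difference. So $X$ is holomorphic, bounded and independent of $\varepsilon$. Hence $\gamma_*\le1+O(\varepsilon)$.

Because the numerical range of $A$ lies in $\Sigma$, we can write $A=e^{i\theta}P_1+e^{-i\theta}P_2$ with Hermitian $P_1,P_2\succeq0$. Therefore $\operatorname{tr}(AW)\ge0$ for $W\in\mathcal S_n$. The trace of the upper left block in (5.1) gives $\gamma_L\ge|E|/|B|$.

Letting $\varepsilon\to0$ and then $\kappa\to\kappa_\alpha$ proves (c). ∎

## 6. Output feedback of plant order

Consider
$$
{}^CD^\alpha x=Ax+Bu+Ew_1,\qquad y=Hx+w_2,\qquad z=(Cx;u),\qquad x(0)=0.
$$
Assume that (A) holds both for $(A,B,C)$ and for the dual triple $(A^\top,H^\top,E^\top)$.

A *controller* is a relation $\hat u=\mathcal K(s)\hat y$, where $\mathcal K$ is holomorphic and bounded in some right half-plane and real on the real axis. This allows controllers with arbitrarily long memory.

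Let $Z$ be the closed-loop transfer function from $w=(w_1;w_2)$ to $z$. Put
$$
J_2(\mathcal K)=\|Z\|_{H^2}^2,\qquad J_\infty(\mathcal K)=\|Z\|_{H^\infty},
$$
with the value $+\infty$ if $Z$ has no extension to the space in question. The number $J_2$ is the stationary variance of $z$ under unit white noises.

### 6.1. The LQG problem

Let $K$ be the gain (4.3), and let $L^\top$ be the gain (4.3) of the dual triple. Put $c_\alpha=(1+\delta_\alpha^2)^{1/2}$.

**Theorem 6.1.** *Let $\alpha\in(1/2,1)$. The controller*
$$
{}^CD^\alpha x_c=Ax_c+Bu+L(Hx_c-y),\qquad u=Kx_c \tag{6.1}
$$
*makes the closed loop $\alpha$-stable, and its cost is at most*
$$
\bigl(c_\alpha q_\alpha+(c_\alpha+1)\delta_\alpha\bigr)^2\inf_{\mathcal K}J_2(\mathcal K).
$$
*The factor tends to 1 as $\alpha\to1$.*

*Proof.* We apply Section 4 with $j=0$, column by column. Take any $\mathcal K$ of finite cost, and let $X,U$ be its closed-loop maps from $w$ to $x,u$. With $\Phi=(\lambda-A-B\mathcal KH)^{-1}$, for large $\operatorname{Re}s$ we have
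$$
X=\Phi\,[E,\ B\mathcal K],\qquad U=\mathcal KHX+[0,\ \mathcal K].
$$
The columns of $(X;U)$ are responses whose initial vectors are the columns of $[E,0]$. Write $(X;U)=Y^\circ+(N;M)v$. Then $J_2(\mathcal K)=\|Z^\circ\|_0^2+\|v\|_0^2$, and (4.7), (4.8) give
$$
\|U-KX\|_0\le\delta_\alpha\|Z^\circ\|_0+q_\alpha\|v\|_0. \tag{6.2}
$$

Put $\Psi_1=(\mathcal KH-K)\Phi$ and $\Psi_2=\Psi_1B\mathcal K+\mathcal K$. Direct substitution gives
$$
U-KX=[\Psi_1E,\ \Psi_2],\qquad\Psi_1(\lambda-A)-\Psi_2H=-K.
$$
Thus $(U-KX)^\top$ is the output of responses of the dual triple, with initial vectors the columns of $-K^\top$. By (4.9) for that triple,
$$
\bigl\|K(\lambda-A-LH)^{-1}[E,L]\bigr\|_0\le c_\alpha\|U-KX\|_0. \tag{6.3}
$$

For the controller (6.1), the error $e=x-x_c$ satisfies
$$
{}^CD^\alpha e=(A+LH)e+Ew_1+Lw_2,
$$
and $u-Kx=-Ke$. The closed-loop eigenvalues are those of $A+BK$ and $A+LH$, so the loop is $\alpha$-stable.

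Write its closed-loop maps as $(X';U')=Y^\circ+(N;M)v'$. The left side of (6.3) equals $\|U'-KX'\|_0$. By (4.7), (4.8), (6.2) and (6.3),
$$
\|v'\|_0\le\|U'-KX'\|_0+\delta_\alpha\|Z^\circ\|_0\le(c_\alpha+1)\delta_\alpha\|Z^\circ\|_0+c_\alpha q_\alpha\|v\|_0.
$$
The cost of (6.1) is $\|Z^\circ\|_0^2+\|v'\|_0^2$. Since $c_\alpha q_\alpha\ge1$, the triangle inequality in $\mathbb R^2$ gives the claim. ∎

### 6.2. The $H^\infty$ problem

For unknown real matrices $W_1,W_2,W_3,A',B',C'$, define
$$
\mathbf W=\begin{pmatrix}W_1&I\\W_3&W_2\end{pmatrix},\qquad
\mathbf A=\begin{pmatrix}AW_1+BC'&A\\A'&W_2A+B'H\end{pmatrix},
$$
$$
\mathbf E=\begin{pmatrix}E&0\\W_2E&B'\end{pmatrix},\qquad
\mathbf C=\begin{pmatrix}CW_1&C\\C'&0\end{pmatrix}.
$$
By a Schur complement, the following conditions form an LMI:
$$
\mathbf W\in\mathcal S_{2n},\qquad\mathbf A+\mathbf A^\top+\mathbf C^\top\mathbf C+\gamma^{-2}\mathbf E\mathbf E^\top\prec0. \tag{6.4}
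$$

**Theorem 6.2.** *Let $\alpha\in(0,1)$. The LMI (6.4) is feasible for every $\gamma>\kappa_\alpha\inf_{\mathcal K}J_\infty(\mathcal K)$.*

*Given a solution, perturb $W_3$ if necessary so that $P=W_3-W_2W_1$ is invertible. Then the $n$-dimensional controller*
$$
{}^CD^\alpha x_c=A_cx_c+B_cy,\qquad u=C_cx_c \tag{6.5}
$$
*with*
$$
A_c=(A'-W_2AW_1-W_2BC'-B'HW_1)P^{-1},\qquad B_c=B',\qquad C_c=C'P^{-1}
$$
*makes the closed loop $\alpha$-stable and achieves $J_\infty\le\gamma$.*

The proof, given in Appendix B, combines Theorem 5.1 with the change of variables of [5, 19].

## 7. Conclusion

Exact optimality for a fractional-order system requires the history of the motion, but optimality up to a dimension-free factor does not. Constant gains suffice for the regulator and for the differential game. Controllers of plant order suffice for the LQG and $H^\infty$ problems.

The following questions remain open here:

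(i) the exact value of $\mathfrak p(\alpha)$, whose growth as $\alpha\to1/2$ lies between $(2\alpha-1)^{-1}$ and $(2\alpha-1)^{-2}$;

(ii) whether a gain satisfying a bound like (4.4) can be obtained from a finite-dimensional algebraic equation;

(iii) the corresponding results for systems whose components have different orders.

## Appendix A. Proofs for Section 4

*Proof of Proposition 4.1.* By (4.1), the columns of $(N_0;M_0)$ span $\ker[\lambda-A,-B]$. They are independent because $M_0-K_0N_0=I$.

If $V_0(\lambda)v=0$, the second formula in (4.1) gives $N_0v=0$, and then $v=0$. Also $V_0(\infty)=V_\infty$. Hence $V_0^*V_0$ is positive definite on $\partial\Sigma\cup\{\infty\}$.

In the disk variable $(s-1)/(s+1)$, this function is Hölder continuous with exponent $\alpha$. We apply the spectral factorization theorem [1]: a positive definite Hölder matrix function on the circle equals $\Delta^*\Delta$, where $\Delta^{\pm1}$ are holomorphic in the disk and Hölder continuous on its closure with every smaller exponent.

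The matrix $\Delta(\infty)$ is unitary, so we may normalize it to be $I$. Then $\Delta^{-1}-I=O((1+|s|)^{-\eta\alpha})$ for every $\eta<1$. This gives (b) and (c). Part (a) follows from the factorization and the maximum principle. ∎

*Proof of Lemma 4.4.* **(a)** The function $Z_\lambda$ is holomorphic. Outside a neighbourhood of $\lambda$ it is bounded by $c(|Z(\mu)|+(1+|\mu|)^{-1})$, so it belongs to $\mathcal H_j$.

The assumption on $\psi$ and the inequality $\alpha>1/2$ imply that $s^{\alpha-1}\psi(s^\alpha)/f_j(s)\in H^2$. Hence $s^{\alpha-1}(\psi Z)(s^\alpha)\in H^1$, and its integral over the imaginary axis vanishes. This is the assertion about $\int\psi Z\,d\mu$.

The Cauchy formula now follows from
$$
\frac{Z(\mu)}{\mu-\lambda}=\frac{(\lambda+1)Z(\lambda)}{(\mu+1)(\mu-\lambda)}+\frac{Z(\mu)-(\lambda+1)Z_\lambda(\mu)}{\mu+1}.
$$

For the other two parts, introduce the double-layer potential
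$$
\mathcal D[g](\lambda)=\frac1\pi\int_{\partial\Sigma}g(\mu)\,d_\mu\arg(\mu-\lambda)
=\frac1{2\pi i}\int_{\partial\Sigma}g(\mu)\Bigl(\frac{d\mu}{\mu-\lambda}-\frac{d\bar\mu}{\bar\mu-\bar\lambda}\Bigr).
$$
Its kernel is positive and has total mass $2-\alpha$. On each ray, it is the Poisson kernel of the half-plane that contains $\Sigma$ and is bounded by the line through that ray.

Suppose that $g/(1+|\mu|)^2$ is integrable. By Fatou's theorem, at almost every $\lambda\in\partial\Sigma$ the nontangential limit of $\mathcal D[g]$ is $g(\lambda)+\mathcal N[g](\lambda)$. Here the contribution of the opposite ray is
$$
\mathcal N[g](\lambda)=\int_0^\infty g(\tau\bar\lambda)k(\tau)\,d\tau,\qquad k(\tau)=\frac{\sin\pi\alpha}{\pi(1-2\tau\cos\pi\alpha+\tau^2)}.
$$
Formula (2.1), with $\varphi=\pi(1-\alpha)$, gives
$$
\int_0^\infty k(\tau)\,d\tau=1-\alpha,\qquad\int_0^\infty\tau^{\pm1/(2\alpha)}k(\tau)\,d\tau=\nu_\alpha. \tag{A.1}
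$$

**(b)** We have $\widetilde V\in\mathcal H_0$. Taking the adjoint of its Cauchy formula gives $\mathcal C[\widetilde V^*]+\widetilde V^*=\mathcal D[\widetilde V^*]$. Since $\mathcal D[1]=2-\alpha$, it follows that
$$
\Lambda=\mathcal D[V^*]-V^*.
$$
Thus $\Lambda$ is bounded and has boundary values $\mathcal N[V^*]$. Their norm is at most $1-\alpha$ by (A.1). The maximum principle for bounded holomorphic functions proves (b).

**(c)** The orthogonal complement of $H^2$ in $L^2(i\mathbb R)$ consists of the conjugates of $H^2$ functions. Hence $f_jg=\overline{f_jh}$ for some $h\in\mathcal H_j$.

For $j=0$, we have $g=\bar h$. As in (b), $\mathcal C[g]=\mathcal D[\bar h]-\bar h$, so $\mathcal C[g]$ has boundary values $\mathcal N[g]$.

For $j=1$, we have $\bar f_1/f_1=-\bar\mu/\mu$ on $\partial\Sigma$. Thus $\mu g=-\bar F$, where $F(\mu)=\mu h(\mu)$. The definition of $\mathcal C[g]$ and the Cauchy formula for $h$ give
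$$
\lambda\,\mathcal C[g](\lambda)=-\frac1{2\pi i}\int_{\partial\Sigma}\bar F\Bigl(\frac1{\mu-\lambda}-\frac1\mu\Bigr)d\mu,\qquad
F(\lambda)=\frac1{2\pi i}\int_{\partial\Sigma}F\Bigl(\frac1{\mu-\lambda}-\frac1\mu\Bigr)d\mu.
$$
On both rays, $d\mu/\mu$ is real. Conjugating the second equality and subtracting the first, we get
$$
\bar F-\lambda\,\mathcal C[g]=\mathcal D[\bar F].
$$
The function $\bar F/(1+|\mu|)^2$ is integrable because $h\in\mathcal L_1$. Therefore $\lambda\,\mathcal C[g]$ has boundary values $\mathcal N[\mu g]$.

In both cases,
$$
|\mathcal C[g](\lambda)|\le\int_0^\infty\tau^j|g(\tau\bar\lambda)|k(\tau)\,d\tau\qquad\text{for a.e. }\lambda\in\partial\Sigma.
$$
The norm of $\lambda\mapsto g(\tau\bar\lambda)$ in $\mathcal L_j$ is $\tau^{-(1+\beta_j)/2}\|g\|_j$. The exponent $j-(1+\beta_j)/2$ equals $-1/(2\alpha)$ for $j=0$ and $1/(2\alpha)$ for $j=1$. Minkowski's integral inequality and (A.1) complete the proof. ∎

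## Appendix B. Proof of Theorem 6.2

**Step 1: reduction to a controller of finite dimension.** Take $\mathcal K$ with $\kappa_\alpha J_\infty(\mathcal K)<\gamma$, and choose $L_0$ so that $A+L_0H$ is $\alpha$-stable. We use the observer form of the Youla parametrization [23]:
$$
{}^CD^\alpha\tilde x=A\tilde x+Bu-L_0r,\qquad r=y-H\tilde x,\qquad u=K_0\tilde x+v. \tag{B.1}
$$
For large $\operatorname{Re}s$, the relation $\hat u=\mathcal K\hat y$ can be solved in the form $\hat v=Q\hat r$. With $T_e=(\lambda-A-L_0H)^{-1}[E,L_0]$, this gives
$$
Z=T_1+V_0QT_2,\qquad T_1=(C;K_0)R_0[E,0]-V_0K_0T_e,\qquad T_2=HT_e+[0,I].
$$
The functions $T_1,V_0,T_2$ are rational in $\lambda$, bounded and Lipschitz on $\overline\Sigma$, and $T_1$ vanishes at infinity.

By (4.1), $V_0$ has the bounded holomorphic left inverse
$$
(z_1;z_2)\mapsto z_2-K_0(\lambda-A-L_*C)^{-1}(Bz_2-L_*z_1).
$$
Likewise $T_2$ has a bounded holomorphic right inverse, since $T_2^\top$ is the function $V_0$ of the dual triple. So $Q$ extends to a bounded holomorphic function of $\lambda\in\Sigma$.

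Replacing $Q(\lambda)$ by $Q(\lambda+\varepsilon)$ increases $\sup_\Sigma\|Z\|$ by at most $O(\varepsilon)$. Next multiply $Q$ by $\phi=(1+\varepsilon\lambda)^{-1}$. This replaces $Z$ by $\phi Z+(1-\phi)T_1$, and again increases the norm by at most $O(\varepsilon)$.

The new $Q$ is continuous on $\overline\Sigma\cup\{\infty\}$ and vanishes at infinity. By Mergelyan's theorem, it is a uniform limit of polynomials in $1/(\lambda+1)$ without constant term. By symmetry, their coefficients can be taken real.

Substituting such a polynomial into (B.1) gives a controller of the form (6.5), of some dimension $k\ge n$, with $\kappa_\alpha J_\infty<\gamma$. Its closed-loop eigenvalues are $-1$ and those of $A+BK_0$ and $A+L_0H$, so the loop is $\alpha$-stable.

**Step 2: feasibility.** A controller (6.5) has the closed-loop matrices
$$
A_{\rm cl}=\begin{pmatrix}A&BC_c\\B_cH&A_c\end{pmatrix},\qquad
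E_{\rm cl}=\begin{pmatrix}E&0\\0&B_c\end{pmatrix},\qquad
C_{\rm cl}=\begin{pmatrix}C&0\\0&C_c\end{pmatrix}.
$$
Apply Theorem 5.1(b) to the closed loop from Step 1, with zero input matrix. In that case $\gamma_*=J_\infty$, so there is a matrix $W$ with
$$
W\in\mathcal S_{n+k},\qquad A_{\rm cl}W+W^\top A_{\rm cl}^\top+W^\top C_{\rm cl}^\top C_{\rm cl}W+\gamma^{-2}E_{\rm cl}E_{\rm cl}^\top\prec0. \tag{B.2}
$$

Write the first $n$ columns of $W$ as $(W_1;P_1)$, and those of $W^{-1}$ as $(W_2^\top;P_2^\top)$. Conditions (B.2) are open, so we may assume that $P_2$ has rank $n$. Then
$$
\mathcal T=\begin{pmatrix}I&W_2^\top\\0&P_2^\top\end{pmatrix}
$$
has full column rank, and
$$
W\mathcal T=\begin{pmatrix}W_1&I\\P_1&0\end{pmatrix}.
$$
Put
$$
W_3=W_2W_1+P_2P_1,\qquad B'=P_2B_c,\qquad C'=C_cP_1,
$$
$$
A'=W_2(AW_1+BC')+B'HW_1+P_2A_cP_1.
$$
Block multiplication gives
$$
\mathcal T^\top W\mathcal T=\mathbf W,\quad\mathcal T^\top A_{\rm cl}W\mathcal T=\mathbf A,\quad\mathcal T^\top E_{\rm cl}=\mathbf E,\quad C_{\rm cl}W\mathcal T=\mathbf C. \tag{B.3}
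$$
Thus (6.4) follows from (B.2) by congruence.

**Step 3: reconstruction.** Given a solution of (6.4) with $P$ invertible, take $k=n$, $P_1=P$ and $P_2=I$. Define $\mathcal T$ as above, and put
$$
W=\begin{pmatrix}W_1&I\\P&0\end{pmatrix}\mathcal T^{-1}.
$$
The controller in the statement satisfies (B.3). Since $\mathcal T$ is invertible, (B.2) holds. The argument for Theorem 5.1(a), with zero input matrix, gives $\alpha$-stability and $J_\infty\le\gamma$. ∎

## References

[1] K. Clancey and I. Gohberg, *Factorization of Matrix Functions and Singular Integral Operators*, Birkhäuser, 1981.

[2] M. Crouzeix and B. Delyon, Some estimates for analytic functions of strip or sectorial operators, *Arch. Math.* 81 (2003).

[3] M. Crouzeix and C. Palencia, The numerical range is a $(1+\sqrt2)$-spectral set, *SIAM J. Matrix Anal. Appl.* 38 (2017); arXiv:1702.00668.

[4] B. Delyon and F. Delyon, Generalization of von Neumann's spectral sets and integral representation of operators, *Bull. Soc. Math. France* 127 (1999).

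[5] M. C. de Oliveira, J. C. Geromel and J. Bernussou, Extended $H_2$ and $H_\infty$ norm characterizations and controller parametrizations for discrete-time systems, *Internat. J. Control* 75 (2002).

[6] C. Farges, L. Fadiga and J. Sabatier, $H_\infty$ analysis and control of commensurate fractional order systems, *Mechatronics* 23 (2013).

[7] C. Farges, M. Moze and J. Sabatier, Pseudo-state feedback stabilization of commensurate fractional order systems, *Automatica* 46 (2010).

[8] C. Foias and A. E. Frazho, *The Commutant Lifting Approach to Interpolation Problems*, Birkhäuser, 1990.

[9] J. B. Garnett, *Bounded Analytic Functions*, Academic Press, 1981.

[10] M. I. Gomoyunov, Value functional and optimal feedback control in linear-quadratic optimal control problem for fractional-order system, arXiv:2208.13998.

[11] S. Han, P. Lin and J. Yong, Causal state feedback representation for linear quadratic optimal control problems of singular Volterra integral equations, *Math. Control Relat. Fields* 13 (2023).

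[12] Y. Li and Y. Chen, Fractional order linear quadratic regulator, *Proc. IEEE/ASME Int. Conf. on Mechatronic and Embedded Systems and Applications*, 2008.

[13] S. Liang, Y.-H. Wei, J.-W. Pan, Q. Gao and Y. Wang, Bounded real lemmas for fractional order systems, *Int. J. Autom. Comput.* 12 (2015).

[14] D. Matignon, Stability results for fractional differential equations with applications to control processing, *Computational Engineering in Systems Applications*, 1996.

[15] N. Mojahed, H. Fatoorehchi and S. Nazari, Fractional calculus in optimal control and game theory: theory, numerics, and applications — a survey, arXiv:2512.12111.

[16] OpenAI, A direct proof of the complete Crouzeix inequality, preprint, 2026, github.com/openai/math.

[17] F. Padula, S. Alcántara, R. Vilanova and A. Visioli, $H_\infty$ control of fractional linear systems, *Automatica* 49 (2013).

[18] A. Rantzer, On the Kalman–Yakubovich–Popov lemma, *Systems Control Lett.* 28 (1996).

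[19] C. Scherer, P. Gahinet and M. Chilali, Multiobjective output-feedback control via LMI optimization, *IEEE Trans. Automat. Control* 42 (1997).

[20] D. Sierociuk and B. M. Vinagre, Infinite horizon state-feedback LQR controller for fractional systems, *Proc. IEEE Conf. on Decision and Control*, 2010.

[21] M. Weiss and G. Weiss, Optimal control of stable weakly regular linear systems, *Math. Control Signals Systems* 10 (1997).

[22] B. Zhou and J. L. Speyer, Fractional linear quadratic regulators using Wiener–Hopf spectral factorization, *SIAM J. Control Optim.* 57 (2019).

[23] K. Zhou, J. C. Doyle and K. Glover, *Robust and Optimal Control*, Prentice Hall, 1996.
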